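# Convexity and classification of ancient solutions of the diffusive Hamilton–Jacobi equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider ancient solutions of $u_t-\Delta u=|\nabla u|^p$, $p>1$, with no condition at infinity.

- Every ancient solution in $\mathbb R^n$ is convex in $(x,t)$. Hence the single-time Liouville theorem of Chabi and Souplet, known for $p\ge2$, holds for all $p>1$, and its growth hypothesis is needed only along $n+1$ rays.
- For $1<p\le2$ we classify all ancient solutions in $\mathbb R^n$. After normalization they correspond bijectively to the probability measures that integrate $\exp(\lambda|\xi|^{2p-2})$ for some $\lambda>0$. The solution is entire exactly when every $\lambda$ is allowed.
- For $p>2$ the same condition characterizes the measures that occur. In this range we prove uniqueness under a non-concentration condition at $\xi=0$.
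- For $1<p<2$, ancient solutions in a half-space are nonnegative, which answers a question of Chabi and Souplet. They also satisfy a single-time Liouville theorem.

The proofs start from a Li–Yau estimate valid for all $p>1$.

## 1. Introduction

### 1.1. Background on the equation

Let $n\ge1$ and $p>1$. The equation
$$u_t-\Delta u=|\nabla u|^p\tag{1.1}$$
is the dynamic programming equation for steering a Brownian particle at a cost given by a power of the speed [FS]. It is also a deterministic model of growing interfaces [KPZ]. See [CS] for an account of its literature.

An *ancient solution* in $\mathbb R^n$ is a solution $u\in C^{2,1}(Q)$, where $Q=\mathbb R^n\times(-\infty,T)$ and $T\le\infty$. It is *entire* if $T=\infty$. The simplest examples are the planar waves $\ell_\xi(x,t)=\xi\cdot x+|\xi|^pt$. We write
$$\beta=\frac1{p-1},\qquad q=\beta+1,\qquad\langle x\rangle=(1+|x|^2)^{1/2}.$$
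The equation is invariant under the scaling $u_R(x,t)=R^{\beta-1}u(Rx,R^2t)$.

### 1.2. Background on Liouville type theorems

*1.2.1. The quadratic case.* For $p=2$ the function $e^u$ is caloric. Widder's theorem [Wi] (see [LZ] for $n\ge1$) then gives
$$u=\log\int e^{\ell_\xi}\,d\mu(\xi)\tag{1.2}$$
for a positive measure $\mu$. Single-time Liouville theorems in this case are in [Hi, Mo], and the version of (1.2) for Burgers' equation is studied in [GS]. For entire solutions indexed by measures in the Fisher–KPP equation, see [HN, GWZ].

*1.2.2. The whole space.* For general $p$ the following is known.

- Stationary solutions are constant [Li].
- Ancient solutions are constant if $|u|=o(|x|^{\min(1,\beta)}+|t|^{1/p})$ [SZ]. The same holds under a Hölder type condition for $p>2$ [Ci], and if $u\le o(|x|)$ uniformly in time for $p\le2$ [CGM].
- Chabi and Souplet [CS, Theorem 1] proved constancy for $p\ge2$ under the single-time condition
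$$u(x,t_0)\le o(|x|)\quad\text{as }|x|\to\infty,\ \text{ for some }t_0.\tag{1.3}$$
For $1<p<2$ they assume $u\le o(|x|+|t|)$ on all of $Q$ [CS, Theorem 2], since their Li–Yau inequality fails in that range.

*1.2.3. The half-space.* Solutions in $\mathbb R^n_+=\{x_n>0\}$ are understood to be continuous up to the boundary and to vanish there.

- Let $p>1$, and suppose that $\sup\{|u|:\ 0<x_n<R,\ t\le t_1\}=o(R)$ as $R\to\infty$, for each $t_1<T$. Then the ancient solution $u$ is a function of $x_n$ alone [CS, Theorem 5].
- For $p>2$, entire solutions are functions of $x_n$ alone [CS]. This is applied to blow-up in [Ch]. For $1<p<2$, Jleli and Samet [JS] constructed nonstationary entire solutions of linear growth.
- Ancient solutions are nonnegative for $p\ge2$ [CS, Theorem 6]. The case $1<p<2$ is left open there.

### 1.3. Aims of the paper

Our first aim is to remove the restriction $p\ge2$ from the single-time Liouville theorem. The second is to drop the growth hypothesis altogether and describe all ancient solutions, as (1.2) does for $p=2$.

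## 2. Main results

### 2.1. Convexity and the Liouville theorem in the whole space

**Theorem 1.** *Let $p>1$ and let $u$ be an ancient solution of (1.1) in $Q=\mathbb R^n\times(-\infty,T)$.*

*(i) The function $u$ is convex in $(x,t)$. For all $t_0<T$ and $e\in\mathbb R^n$,*
$$\lim_{r\to\infty}\frac{u(re,t_0)}r=\sup_Q\,e\cdot\nabla u.\tag{2.1}$$

*(ii) Let $e_0,\dots,e_n$ be the vertices of a simplex containing $0$ in its interior. If, for some $t_0<T$,*
$$\liminf_{r\to\infty}\frac{u(re_j,t_0)}r\le0\qquad(j=0,\dots,n),$$
*then $u$ is constant. In particular, (1.3) implies constancy for every $p>1$.*

The number $n+1$ is optimal. Given any $n$ rays from the origin, some wave $\ell_\xi(\cdot,0)$ with $\xi\ne0$ is nonpositive on all of them.

### 2.2. Classification in the whole space

By Lemma 4.2 below, an ancient solution has a unique maximal extension in time. We denote its existence time by $T(u)$. After a time shift and the addition of a constant, this extension belongs to
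$$\mathcal U=\{\text{maximal ancient solutions in }\mathbb R^n\text{ with }T(u)>0,\ u(0,0)=0\}.$$
To $u\in\mathcal U$ we attach its optimally controlled diffusion
$$dX_s=\big(p|\nabla u|^{p-2}\nabla u\big)(X_s,-s)\,ds+\sqrt2\,dW_s,\qquad X_0=0.$$
The slope $\nabla u(X_s,-s)$ converges almost surely as $s\to\infty$ (Lemma 4.1). Let $\mu_u$ be the law of its limit. This measure weighs the planar waves that make up $u$ in the remote past.

For a probability measure $\mu$ on $\mathbb R^n$, put
$$\lambda(\mu)=\sup\Big\{\lambda\ge0:\ \int e^{\lambda|\xi|^{2p-2}}d\mu(\xi)<\infty\Big\},\qquad\mathcal M=\{\mu:\ \lambda(\mu)>0\}.$$

**Theorem 2.** *Let $1<p\le2$. The map $u\mapsto\mu_u$ is a bijection from $\mathcal U$ onto $\mathcal M$, and*
$$c\,\lambda(\mu_u)\le T(u)\le C\lambda(\mu_u)$$
*with $c,C>0$ depending only on $n,p$. In particular, entire solutions modulo constants correspond bijectively to probability measures with $\lambda(\mu)=\infty$.*

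**Theorem 3.** *Let $p>2$. The map $u\mapsto\mu_u$ sends $\mathcal U$ onto $\mathcal M$, and $T(u)\le C\lambda(\mu_u)$. Each $\mu\in\mathcal M$ has a preimage with $T(u)\ge c\lambda(\mu)$. It has no other preimage if*
$$\int|\xi|^{-r}d\mu(\xi)<\infty\quad\text{for some }r>p-2.\tag{2.2}$$

**Remark 2.1.** (i) For $p=2$, Theorem 2 recovers the classical parametrization (1.2).

(ii) The limit in (2.1) equals $\sup\{e\cdot\xi:\ \xi\in\operatorname{supp}\mu_u\}$; see Lemma 4.2. Thus Dirac masses correspond to planar waves, and compactly supported measures to solutions with bounded gradient.

(iii) We do not know whether (2.2), which in particular excludes an atom at $0$, can be removed. This is the one point where the classification remains incomplete for $p>2$.

### 2.3. Positivity and the Liouville theorem in the half-space

**Theorem 4.** *Let $1<p<2$ and let $u$ be an ancient solution in $\mathbb R^n_+$. Then $u\ge0$. If moreover (1.3) holds, then $u$ is a function of $x_n$ alone.*

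The solutions of [JS] show that $o(|x|)$ cannot be replaced by $O(|x|)$.

### 2.4. A local estimate of Li–Yau type

**Theorem 5.** *Let $p>1$ and $a\in[0,1)$. Every classical solution of (1.1) in $B_R\times(0,T)$ satisfies*
$$a|\nabla u|^p-u_t\le C(n,p,a)\big(R^{-q}+t^{-q/2}\big)\quad\text{in }B_{R/2}\times(0,T).$$

For $p\ge2$ this is equivalent to the estimates of [LY] and [CS, Theorem 7]. Those have $R^{1-\beta}t^{-1}$ in place of $t^{-q/2}$, and it is that form which is shown in [CS] to fail for $p<2$.

### 2.5. Outline of proofs

Section 3 proves Theorem 5 by the method of [LY], with a variant of the auxiliary function of [CS].

In Section 4 the estimate is used to show that $\nabla u$ is an $L^p$-bounded martingale along the optimal diffusion. Convexity in $x$ then follows by perturbing the control. This device is classical [FS], and related adjoint arguments lead to the Liouville theorems of [Ci, CGM]. Convexity in $(x,t)$ follows from the decay of $\Delta u$ along the diffusion.

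Section 5 determines which measures occur. As in [HN], solutions are built from finitely many waves. Their weights are prescribed by a minimization of the type used for Minkowski's problem.

Section 6 proves uniqueness. It starts from the identity behind the Lasry–Lions uniqueness argument [LL2]. The main work is to control the boundary term at $t=-\infty$.

Section 7 treats the half-space, using barriers with the singularity found in [LL1].

## 3. Proof of the Li–Yau type estimate (Theorem 5)

### 3.1. Notation

Constants $c,C$ depend only on $n,p$ unless otherwise indicated. Let $H(\xi)=|\xi|^p$, and let $L(v)=c_p|v|^q$ be its Legendre transform. With $v=\nabla H(\xi)$, set
$$\mathcal D(\eta,\xi)=H(\eta)-H(\xi)-v\cdot(\eta-\xi)=H(\eta)+L(v)-\eta\cdot v.$$
We use the standard equivalences
$$\begin{aligned}\mathcal D(\eta,\xi)&\asymp(|\xi|+|\eta|)^{p-2}|\eta-\xi|^2,\\ |\nabla H(\eta)-\nabla H(\xi)|&\asymp(|\xi|+|\eta|)^{p-2}|\eta-\xi|.\end{aligned}\tag{3.1}$$
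In these, $|\xi|+|\eta|$ may be replaced by $|\xi|+|\eta-\xi|$.

For a solution $u$, put $b=\nabla H(\nabla u)$ and $\mathcal L=\partial_t-\Delta-b\cdot\nabla$. Since $\nabla H$ is locally Hölder continuous, Schauder estimates for difference quotients give $u_t,\nabla u\in C^{2,1}$. If $\tilde u$ is any other solution, then
$$\mathcal Lu_t=0,\quad\mathcal L\nabla u=0,\quad\mathcal Lu=-L(b),\quad\mathcal L(\tilde u-u)=\mathcal D(\nabla\tilde u,\nabla u).\tag{3.2}$$

### 3.2. Proof of Theorem 5

We may assume $a>0$, and here constants may depend on $a$. Translate the point $(x,t)$ to the origin and rescale by $\frac13\min(R,\sqrt t)$. It then suffices to bound
$$\phi=a\langle\nabla u\rangle^p-u_t$$
from above at $(0,0)$, for a solution defined near $\overline B_1\times[-1,0]$.

The Hessian of $\langle\xi\rangle^p$ is at least $c\langle\xi\rangle^{p-2}I$. So (3.2) gives
$$\mathcal L\phi\le-c\langle\nabla u\rangle^{p-2}(\Delta u)^2.$$
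Put $\Phi=\phi+\langle\nabla u\rangle^p$. For $C_0$ large, on $\{\phi\ge C_0\}$ we have
$$-\Delta u=\phi+|\nabla u|^p-a\langle\nabla u\rangle^p\ge c\Phi.$$
On this set, $\langle\nabla u\rangle^{p-2}$ is at least $\Phi^{1-2/p}$ if $p\le2$, and at least $1$ if $p\ge2$. Therefore
$$\mathcal L\phi\le-c\Phi^{1+\theta},\qquad|b|\le p\Phi^{1/q},\qquad\text{where }\theta=\min(1,2/q)>1/q.$$

Let $\zeta=(1-|x|^2)(1+t)$ and $\eta=\zeta^k$, with $k=2/(\theta-1/q)$. Suppose that the maximum of $\eta\phi$ on the cylinder exceeds $C_0$. At a maximum point $\nabla\phi=-\phi\nabla\eta/\eta$, and so
$$0\le\mathcal L(\eta\phi)=\eta\mathcal L\phi+\phi\mathcal L\eta+2\phi\frac{|\nabla\eta|^2}\eta\le\eta\big(-c\Phi^{1+\theta}+C\zeta^{-2}\Phi^{1+1/q}\big).$$
Hence $\eta\Phi\le C$ at that point. It follows that $\phi(0,0)\le C$. ∎

## 4. Proof of convexity and of the Liouville theorem (Theorem 1)

### 4.1. The optimal diffusion

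Let $u$ be an ancient solution in $Q$. Applying Theorem 5 on large cylinders and then letting $a\to1$, we get
$$\Delta u=u_t-|\nabla u|^p\ge0.\tag{4.1}$$
Thus $v\cdot\nabla u-u_t\le L(v)$ for every $v$. Integration along a segment gives
$$u(y,t-s)\le u(x,t)+sL\Big(\frac{y-x}s\Big),\qquad s>0.\tag{4.2}$$
Taking $x=0$ and $y=0$ in turn, we see that
$$\langle x\rangle^{-q}|u(x,t)|\ \text{ is bounded, locally uniformly in }t<T.\tag{4.3}$$

Fix $z=(x,t)\in Q$. The equation
$$dX_s=b(X_s,t-s)\,ds+\sqrt2\,dW_s,\qquad X_0=x,$$
has a weak solution up to its explosion time, which is unique in law and Markov [SV]. Put
$$Z_s=(X_s,t-s),\quad P_s=\nabla u(Z_s),\quad b_s=b(Z_s),\quad Y_s=\Delta u(Z_s).$$
Itô's formula reads
$$df(Z_s)=-\mathcal Lf(Z_s)\,ds+\sqrt2\,\nabla f(Z_s)\cdot dW_s.$$

Let $\mathbb W$ be the law of the process without drift, and $(\mathcal F_s)$ the filtration of $X$. Suppose that the drift is bounded by $B$ up to a stopping time $\tau\le s$. Girsanov's theorem and the Cauchy–Schwarz inequality give
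$$\mathbb W(E)^2\le e^{B^2s/2}\,\mathbb P(E),\qquad E\in\mathcal F_\tau.\tag{4.4}$$
In particular, the law of $X_s$ charges every nonempty open set when $s>0$.

**Lemma 4.1.** *The diffusion does not explode. The process $P$ is a martingale with $\mathbb E\sup_s|P_s|^p\le Cu_t(z)$, and $X^*:=\sup_s|X_s|/(1+s)$ belongs to $L^q$. Put $\Xi=\lim P_s$ and $V=\nabla H(\Xi)$. Then, almost surely,*
$$X_s/s\to V,\qquad u(Z_s)/s\to L(V).$$
*The function $g(s)=\mathbb EY_s$ is nonincreasing, and*
$$\sqrt2\,s\,g(2s)\le\mathbb E\big[(\Xi-P_s)\cdot(W_{2s}-W_s)\big],\tag{4.5}$$
$$\mathbb E\,\mathcal D(\Xi,P_s)\le g(s)\le Cu_t(z)^{1/p}s^{-1/2}.\tag{4.6}$$

*Proof.* By (3.2) and (4.1), $u_t(Z_s)$ is a nonnegative local martingale up to explosion. It is therefore almost surely bounded. Since $|P_s|^p\le u_t(Z_s)$, so is $b_s$, and there is no explosion.

For localizing times $\tau$ we have $\mathbb E|P_\tau|^p\le u_t(z)$. Doob's inequality gives the assertions on $P$, which then converges almost surely and in $L^p$. It also gives $\sup_s|b_s|\in L^q$, whence $X^*\in L^q$. The two limits follow from $b_s\to V$ and
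$$du(Z_s)=L(b_s)\,ds+\sqrt2\,P_s\cdot dW_s.$$

Next, $\mathbb Eu_t(Z_s)$ is nonincreasing and dominates $\mathbb EH(P_s)$, which increases to $\mathbb EH(\Xi)$. Their difference $g$ is thus nonincreasing, and
$$\mathbb E\,\mathcal D(\Xi,P_s)=\mathbb EH(\Xi)-\mathbb EH(P_s)\le g(s).$$
Finally, $dP_s=\sqrt2\,D^2u(Z_s)\,dW_s$. Hence, for $s<s'$,
$$\mathbb E\big[(P_{s'}-P_s)\cdot(W_{s'}-W_s)\big]=\sqrt2\int_s^{s'}g.\tag{4.7}$$
Here the localization is removed using $\sup|P|\in L^p$ and $Y\ge0$. Since $P_{s'}=\mathbb E[\Xi|\mathcal F_{s'}]$, this gives (4.5). Hölder's inequality then completes (4.6). ∎

Below we take expectations in Itô's formula, on bounded time intervals, for functions satisfying (4.3). This is justified by localization, because $X^*\in L^q$.

### 4.2. Proof of Theorem 1

**Step 1.** *Convexity in $x$.* Fix $h\in\mathbb R^n$ and $S>|h|$, and let $h_s=(1-s/S)h$. The drift of $u(X_s\pm h_s,t-s)$ is
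$$(b_s\mp h/S)\cdot\nabla u-H(\nabla u)\le L(b_s\mp h/S).$$
The drift of $u(Z_s)$ is $L(b_s)$, and the three processes agree at $s=S$. Therefore
$$u(x+h,t)+u(x-h,t)-2u(x,t)\ge-\mathbb E\int_0^S\big[L(b_s+\tfrac hS)+L(b_s-\tfrac hS)-2L(b_s)\big]ds.$$
The bracket is at most $C(1+|b_s|^q)(|h|/S)^{\min(q,2)}$. Since $\mathbb E|b_s|^q$ is bounded and $q>1$, the right side tends to $0$ as $S\to\infty$.

**Step 2.** *A lower bound for space-time second differences.* Let $k=(h,\tau)$ with $0<\tau<T-t$, and put
$$\delta_ku(z)=u(z+k)+u(z-k)-2u(z).$$
By (4.2) and Step 1,
$$u(z+k)\ge u(x+h+\tau b_0,t)-\tau L(b_0)\ge u(z)+P_0\cdot h+\tau H(P_0).$$
Step 1 also gives $u(z-k)\ge u(Z_\tau)+P_\tau\cdot(x-h-X_\tau)$. By (4.7),
$$\mathbb E[P_\tau\cdot(X_\tau-x)]=\mathbb E\int_0^\tau(P_s\cdot b_s+2Y_s)\,ds.$$
Taking expectations, we find
$$u(z-k)\ge u(z)-P_0\cdot h-\mathbb E\int_0^\tau\big(H(P_s)+2Y_s\big)ds.$$
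The integrand has expectation $\mathbb Eu_t(Z_s)+g(s)\le H(P_0)+2\Delta u(z)$. Adding the two lower bounds yields
$$\delta_ku(z)\ge-2\tau\Delta u(z).$$

**Step 3.** *Convexity in $(x,t)$.* By (3.2), $\mathcal L\delta_ku\ge0$. Applying Step 2 at the point $Z_s$, we get
$$\delta_ku(z)\ge\mathbb E\,\delta_ku(Z_s)\ge-2\tau g(s).$$
The right side tends to $0$ by (4.6). Thus $u$ is convex.

**Step 4.** *Conclusion.* The graph of $u$ lies above its tangent plane at any $z\in Q$. Hence
$$\liminf_{r\to\infty}u(re,t_0)/r\ge e\cdot\nabla u(z).$$
The upper limit is at most $\sup_Qe\cdot\nabla u$, so (2.1) holds. Under the hypothesis of (ii), $e_j\cdot\nabla u\le0$ in $Q$ for every $j$. Thus $\nabla u\equiv0$, and then $u_t\equiv0$. ∎

### 4.3. Consequences of convexity

**Lemma 4.2.** *(i) Two ancient solutions that agree at some time agree at all later times at which both are defined.*

*(ii) Let $u\in\mathcal U$ with $T(u)>1$. There is $N_0=N_0(u)\ge1$ such that*
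$$|\nabla u(x,-s)|\le CN^\beta\quad\text{if }s\ge0,\ N\ge N_0,\ |x|\le N(1+s).\tag{4.8}$$

*(iii) For $u\in\mathcal U$, the limit (2.1) equals $\sup\{e\cdot\xi:\ \xi\in\operatorname{supp}\mu_u\}$.*

*Proof.* (i) Work on a compact time interval. By convexity and (4.3), both gradients are $O(\langle x\rangle^\beta)$. So the difference $w$ is $O(\langle x\rangle^q)$ and satisfies $|w_t-\Delta w|\le K\langle x\rangle|\nabla w|$ for some $K$. As in [GGK, CS], compare $\pm w$ with $\varepsilon e^{K't}\langle x\rangle^{q+1}$, with $K'$ large, and let $\varepsilon\to0$.

(ii) Put $\sigma=1+s$. On $B_{2N\sigma}$, (4.2) gives $u(\cdot,-s)\le u(0,1)+C\sigma N^q$. The tangent plane at $(0,0)$ gives $u(\cdot,-s)\ge-C_uN\sigma$ there. Convexity yields $|\nabla u|\le CN^\beta+C_u$ on $B_{N\sigma}$.

(iii) The variable $\Xi$ is a limit of values of $\nabla u$, which gives one inequality. Conversely, $\nabla u(X_1,-1)=\mathbb E[\Xi|\mathcal F_1]$ and $X_1$ has full support. So $e\cdot\nabla u(\cdot,-1)$ is bounded by the stated supremum, and we use (2.1) with $t_0=-1$. ∎

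## 5. Admissible measures: existence part of Theorems 2 and 3

In this section $p>1$ is arbitrary, and diffusions start from $(0,0)$. The measure $\mu_{u_R}$ is the image of $\mu_u$ under $\xi\mapsto R^\beta\xi$. Hence scaling divides both $T(u)$ and $\lambda(\mu_u)$ by $R^2$.

### 5.1. Necessity of the moment condition

**Proposition 5.1.** *Every $u\in\mathcal U$ satisfies $T(u)\le C\lambda(\mu_u)$.*

*Proof.* Recall that $|V|=p|\Xi|^{p-1}$. By scaling, it suffices to show that $T(u)>1$ implies $\mathbb P(|V|>N)\le Ce^{-cN^2}$ for large $N$. Put $\sigma=1+s$ and
$$\tau=\inf\{s:\ |X_s|=N\sigma\}.$$
If $|V|>N$, then $\tau<\infty$.

Define $H,L,\mathcal D$ on $\mathbb R^{n+1}$ by the same formulas, and put
$$\Gamma(x,-s)=\sigma L(\hat v),\qquad\hat v=(x,1)/\sigma.$$
The extra coordinate makes $\Gamma$ smooth. By (4.2), $\Gamma-u\ge-u(0,1)$. Since $\Gamma_t=H(\nabla L(\hat v))$,
$$\mathcal L(\Gamma-u)=d-\Delta\Gamma,\qquad d:=\mathcal D\big(\nabla L(\hat v),(\nabla u,0)\big).$$

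Before time $\tau$ we have $\sigma^{-1}\le|\hat v|\le2N$, and $|b|\le CN$ by (4.8). Set $\kappa=\min(\beta,\frac14)$ and $m=\max(q,2)$. Then
$$|\nabla(\Gamma-u)|\le CN^\beta,\qquad\Delta\Gamma\le C\sigma^{-1}|\hat v|^{q-2}\le CN^\beta\sigma^{-\kappa}.$$
Moreover, by (3.1),
$$d\ge c(|\hat v|+|b|)^{q-2}|\hat v-(b,0)|^2\ge cN^{q-m}|b-x/\sigma|^m.\tag{5.1}$$
For integers $j\ge0$, Itô's formula now gives
$$\int_0^{2^j\wedge\tau}d(Z_s)\,ds\le C_u+CN^\beta2^{j(1-\kappa)}+M_{2^j},$$
where $M$ is a martingale with $M_0=0$ and $\langle M\rangle_s\le CN^{2\beta}s$.

Fix $\delta\in(0,1)$. The exponential martingale inequality gives
$$\mathbb P\big(M_{2^j}\ge\delta N^q2^{3j/4}\big)\le\exp(-c\delta^2N^22^{j/2}).$$
Let $N$ be large, depending on $u$ and $\delta$. Outside an event of probability at most $Ce^{-c\delta^2N^2}$, we then have
$$\int_0^{2^j\wedge\tau}d(Z_s)\,ds\le3\delta N^q2^{j(1-\kappa)}\quad\text{for all }j.$$
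There, (5.1) and Hölder's inequality give
$$\int_0^\tau\Big|b_s-\frac{X_s}\sigma\Big|\frac{ds}\sigma\le\sum_{j\ge0}2^{1-j}\int_0^{2^j\wedge\tau}\Big|b_s-\frac{X_s}\sigma\Big|ds\le CN\sum_{j\ge0}(\delta2^{-j\kappa})^{1/m}.$$
Choose $\delta=\delta(n,p)$ so that this is at most $N/2$. Since
$$d(X_s/\sigma)=(b_s-X_s/\sigma)\,\frac{ds}\sigma+\sqrt2\,\frac{dW_s}\sigma,$$
the event $\tau<\infty$ then requires $\sup_S|\int_0^S\sqrt2\,dW_s/\sigma|\ge N/2$. This has probability at most $Ce^{-cN^2}$. ∎

### 5.2. Finitely supported measures

**Lemma 5.2.** *Let $u_k$ be ancient solutions on $\mathbb R^n\times(-\infty,T)$, with $T>0$ and $u_k(0,0)=0$. Suppose that they are locally uniformly bounded from above. Then a subsequence converges in $C^{2,1}_{loc}$ to a solution $u$, and along it $\mu_{u_k}\to\mu_u$ weakly.*

*Proof.* By convexity, the $u_k$ are locally uniformly bounded and Lipschitz. Interior parabolic estimates give the convergent subsequence.

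The drifts converge locally uniformly. By Girsanov's theorem, the laws on $[0,s]$ of the diffusions stopped on leaving a fixed ball converge in total variation. The limit diffusion does not explode, so $P^k_s\to P_s$ in law for each $s$.

Lemma 4.1 gives $\mathbb E\sup_s|P_s^k|^p\le K$ and $\mathbb E\,\mathcal D(\Xi^k,P^k_s)\le Ks^{-1/2}$, with $K$ independent of $k$. By (3.1), $\Xi^k-P^k_s\to0$ in probability as $s\to\infty$, uniformly in $k$. Hence $\Xi^k\to\Xi$ in law. ∎

**Lemma 5.3.** *Every finitely supported probability measure on $\mathbb R^n\setminus\{0\}$ is $\mu_u$ for some entire solution $u\in\mathcal U$ with bounded gradient.*

*Proof.* Write the measure as $\sum_{i=1}^k\alpha_i\delta_{\xi_i}$, with distinct $\xi_i$ and $\alpha_i>0$. For $a\in\mathbb R^k$ and $\kappa>0$, put
$$\underline U_a=\max_i(\ell_{\xi_i}+a_i),\qquad\overline U_a=\kappa^{-1}\log\sum_ie^{\kappa(\ell_{\xi_i}+a_i)}.$$
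Then $0\le\overline U_a-\underline U_a\le\kappa^{-1}\log k$. With $\pi_i=e^{\kappa(\ell_{\xi_i}+a_i-\overline U_a)}$ and $\bar\xi=\sum\pi_i\xi_i$, we compute
$$\partial_t\overline U_a-\Delta\overline U_a-H(\nabla\overline U_a)=\sum_i\pi_i\big(\mathcal D(\xi_i,\bar\xi)-\kappa|\xi_i-\bar\xi|^2\big).$$
Since $\xi_i\ne0$, (3.1) shows that this is nonnegative for some $\kappa>0$ independent of $a$.

Solve (1.1) from time $-S$ with data $\underline U_a(\cdot,-S)$. To do so, modify $H$ outside a large ball to make it globally Lipschitz. Comparison with translates keeps the gradient bounded by $\max|\xi_i|$, so the modification plays no role.

By comparison, these solutions lie between $\underline U_a$ and $\overline U_a$ and increase with $S$. Their limit $U_a$ is an entire solution with the same bounds. It satisfies $|U_a-U_{a'}|\le\max_i|a_i-a_i'|$, and adding one constant to all the $a_i$ adds that constant to $U_a$.

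Consider the diffusion of $U_a$. We have $U_a(Z_s)/s\to L(V)$, whereas
$$\ell_{\xi_i}(Z_s)/s\to L(V)-\mathcal D(\xi_i,\Xi).$$
Since $U_a-\underline U_a$ is bounded, $\Xi\in\{\xi_1,\dots,\xi_k\}$ almost surely. Put $m_i(a)=\mathbb P(\Xi=\xi_i)$. This is continuous in $a$ by Lemma 5.2.

On $\{\Xi=\xi_i\}$ we have $(\ell_{\xi_j}-\ell_{\xi_i})(Z_s)\to-\infty$ for $j\ne i$. The two barriers then give $(U_{a'}-\ell_{\xi_i})(Z_s)\to a_i'$ for every $a'$. By (3.2), $(U_{a'}-U_a)(Z_s)$ is a bounded supermartingale. So $F(a)=U_a(0,0)$ satisfies
$$F(a')-F(a)\ge m(a)\cdot(a'-a).$$
Exchanging $a$ and $a'$ shows that $F$ is $C^1$, with $\nabla F=m$.

The function $F(a)-\alpha\cdot a$ is unchanged when one constant is added to all the $a_i$, and it is at least $\max_ia_i-\alpha\cdot a$. It therefore attains its minimum. At a minimum point $m(a)=\alpha$, and we take $u=U_a-F(a)$. ∎

### 5.3. General measures

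**Lemma 5.4.** *There is $\lambda_0=\lambda_0(n,p)$ with the following property. If $u\in\mathcal U$ is entire with bounded gradient and $\int e^{\lambda_0|\xi|^{2p-2}}d\mu_u\le K$, then*
$$u(x,t)\le C(n,p,K)+\langle x\rangle^q\quad\text{for }t\le1.$$

*Proof.* Let $\lambda_0\ge1$, $N\ge1$ and $\tau=\inf\{s:\ |\nabla u(X_s,-s)|\ge2N\}$. Since $(|P_s|-N)_+$ is a submartingale,
$$\mathbb P(\tau\le1)\le\mathbb E(|\Xi|-N)_+\le CKe^{-\lambda_0N^{2p-2}/2}.$$
Before $\tau$ the drift is at most $CN^{p-1}$. For $\lambda_0$ large, (4.4) gives
$$\mathbb W(\tau\le1)^2\le CKe^{-\lambda_0N^{2p-2}/4}.$$

Suppose that $\nabla u(y,-1)=4Ne$, with $|e|=1$ and $N\ge1$. For $y'\in B_1(y+2e)$, convexity gives
$$\nabla u(y',-1)\cdot(y'-y)\ge4Ne\cdot(y'-y)\ge2N|y'-y|.$$
Hence
$$\mathbb W(\tau\le1)\ge\mathbb W\big(X_1\in B_1(y+2e)\big)\ge ce^{-|y|^2/2}.$$
Comparing the two bounds, we get $\lambda_0N^{2p-2}\le4|y|^2+C_K$. Thus, for every $y$,
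$$|\nabla u(y,-1)|\le C_K+C\lambda_0^{-\beta/2}|y|^\beta.$$
Since $u(0,-1)\le0$, it follows that
$$u(y,-1)\le C_{K,\lambda_0}+\varepsilon\langle y\rangle^q,\qquad\varepsilon=C\lambda_0^{-\beta/2}.$$

For a suitable $A=A(n,p)$, the function $\varepsilon e^{A(t+1)}\langle x\rangle^q$ is a supersolution as long as $\varepsilon e^{A(t+1)}\le1$. Fix $\lambda_0$ so large that $\varepsilon e^{2A}\le1$. As $u$ grows at most linearly, comparison on large balls gives the result for $|t|\le1$. For $t<-1$, use $u_t\ge0$. ∎

**Proposition 5.5.** *Each $\mu\in\mathcal M$ equals $\mu_u$ for some $u\in\mathcal U$ with $T(u)\ge\lambda(\mu)/\lambda_0$.*

*Proof.* Choose Borel maps $\theta_k$ with finite range such that $\theta_k(\xi)\to\xi$ and $0<|\theta_k(\xi)|\le\max(1,|\xi|)$. The images $\mu_k$ of $\mu$ under these maps converge weakly to $\mu$. For each $\lambda<\lambda(\mu)$, the integrals $\int e^{\lambda|\xi|^{2p-2}}d\mu_k$ are bounded in $k$.

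Lemma 5.3 provides solutions $u_k$ with $\mu_{u_k}=\mu_k$. By Lemma 5.4 and scaling, they are locally uniformly bounded from above on $\{t<\lambda(\mu)/\lambda_0\}$. Now apply Lemma 5.2. ∎

## 6. Proof of uniqueness in Theorems 2 and 3

In view of Propositions 5.1 and 5.5, both theorems follow from the next statement.

**Proposition 6.1.** *Let $u_1,u_2\in\mathcal U$ have the same measure $\mu$. If $p>2$, assume (2.2). Then $u_1=u_2$.*

*Proof.* By scaling we may assume $T(u_i)>1$. In this proof constants may depend on $u_1,u_2$ and $r$.

Using regular conditional laws, we realize the two diffusions on one probability space so that $\Xi^1=\Xi^2=:\Xi$. Martingale and Markov properties are used only for each diffusion in its own filtration. We omit the index $i$ in statements that hold for both.

Put $D_s=\mathcal D(\Xi,P_s)$ and
$$\rho=\begin{cases}\big(1+\sup_s|P^1_s|+\sup_s|P^2_s|\big)^{2-p}&\text{if }p\le2,\\ |\Xi|^{2-p}&\text{if }p>2.\end{cases}$$
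By Lemma 4.1 or (2.2), $\rho\in L^\theta$ for some $\theta>1$. By (3.1),
$$|\Xi-P_s|^2\le C\rho D_s.\tag{6.1}$$

**Step 1.** *An improved rate.* By (4.5), (4.6), (6.1) and Hölder's inequality,
$$sg(2s)\le Cg(s)^{1/2}\big(\mathbb E\,\rho|W_{2s}-W_s|^2\big)^{1/2}\le C\big(sg(s)\big)^{1/2}.$$
So the sequence $2^jg(2^j)$ is bounded. Since $g$ is nonincreasing,
$$\mathbb ED_s\le\mathbb EY_s\le C/s,\qquad s>0.\tag{6.2}$$

**Step 2.** *Finite energy of the difference.* We claim that
$$\mathbb E\big[|P^i_S-\Xi|\,|X^j_S-SV|\big]\le C\qquad(S>0;\ i,j=1,2).\tag{6.3}$$
Write $X^j_S-SV=\int_0^S(b^j_s-V)\,ds+\sqrt2W^j_S$. The Brownian term is handled as in Step 1.

For the other term, put $\psi(\delta)=(|\Xi|+\delta)^{p-2}\delta$ and $m=\max(p,2)$. The function $\psi$ is increasing. So for $k\ge1$,
$$k\delta\,\psi(\delta')\le\delta'\psi(\delta')+k\delta\,\psi(k\delta)\le\delta'\psi(\delta')+k^m\delta\,\psi(\delta).$$
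Take $\delta=|P^i_S-\Xi|$, $\delta'=|P^j_s-\Xi|$ and $k=(S/s)^{1/m}$. By (3.1) and (6.2),
$$\mathbb E\big[|P^i_S-\Xi|\,|b^j_s-V|\big]\le Cs^{-1}(s/S)^{1/m}.$$
Integration over $(0,S)$ proves (6.3).

Let $w=u_1-u_2$. By (3.2),
$$w(Z^1_s)=A^1_s+M^1_s,\qquad w(Z^2_s)=-A^2_s+M^2_s,$$
where
$$A^i_S=\int_0^S\mathcal D(\nabla u_{3-i},\nabla u_i)(Z^i_s)\,ds,\qquad M^i_S=\sqrt2\int_0^S\nabla w(Z^i_s)\cdot dW^i_s.$$
The convexity of $u_1$ and $u_2$ gives
$$w(Z^1_S)-w(Z^2_S)\le(P^1_S-P^2_S)\cdot(X^1_S-X^2_S).\tag{6.4}$$
Taking expectations and using (6.3), we get $\mathbb E(A^1_\infty+A^2_\infty)<\infty$.

**Step 3.** *Passage to the limit.* We show that $\mathbb E\langle M\rangle_\infty^{1/2}<\infty$.

If $p\le2$, then (3.1) and (4.8), applied to both solutions, give
$$\langle M\rangle_\infty\le C(1+X^*)^{q-2}A_\infty.$$
The Cauchy–Schwarz inequality gives the claim.

Let $p>2$. If $|P_s|+|\nabla w(Z_s)|\ge|\Xi|/2$, then $|\nabla w(Z_s)|^2\le C\rho\,dA_s/ds$ by (3.1). Otherwise $|\nabla w(Z_s)|\le|\Xi|/2\le|\Xi-P_s|$, and (6.1) applies. Setting
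$$G_j=\Big\{\sup_{s\ge2^j}|\Xi-P_s|\ge|\Xi|/2\Big\},$$
we obtain
$$\langle M\rangle_\infty\le C\rho\Big(A_\infty+\int_0^1D_s\,ds+\sum_{j\ge0}1_{G_j}\int_{2^j}^{2^{j+1}}D_s\,ds\Big).$$
Since $|\Xi-P_s|^p\le CD_s$, Doob's inequality, (6.2) and (2.2) give
$$\mathbb P(G_j)\le C\varepsilon^r+C2^{-j}\varepsilon^{-p}\quad\text{for all }\varepsilon>0.$$
So $\mathbb P(G_j)$ decays geometrically. As $\rho\in L^\theta$, so does $\mathbb E[\rho1_{G_j}]$. By (6.2) and the Cauchy–Schwarz inequality,
$$\mathbb E\langle M\rangle_\infty^{1/2}\le C+C\sum_j\big(\mathbb E[\rho1_{G_j}]\big)^{1/2}<\infty.$$

In both cases, the Burkholder–Davis–Gundy inequality shows that $M^i$ is a uniformly integrable martingale. Thus $w(Z^i_s)$ converges almost surely and in $L^1$ to some $w^i_\infty$, and
$$\mathbb E(w^1_\infty-w^2_\infty)=\mathbb E(A^1_\infty+A^2_\infty).\tag{6.5}$$
In the next two steps we prove that $w^1_\infty\le w^2_\infty$ almost surely.

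**Step 4.** *The event $\{\Xi=0\}$.* This event is null if $p>2$, and Step 5 will cover it if $p=2$. So let $p<2$.

On this event $D_s\asymp|b_s|^q$. By (6.2), for $S\ge1$,
$$\|1_{\{\Xi=0\}}X_S\|_{L^q}\le C\int_0^Ss^{-1/q}ds+C\sqrt S\le CS^{1/p}.$$
Put $\varepsilon_s=\mathbb P(\Xi\ne0|\mathcal F_s)$. It tends to $0$ almost surely on $\{\Xi=0\}$. The conditional Hölder inequality gives
$$|P_s|^p\le\varepsilon_s^{p-1}\,\mathbb E\big[|\Xi|^p\big|\mathcal F_s\big]=\varepsilon_s^{p-1}\big(|P_s|^p+\mathbb E[D_s|\mathcal F_s]\big).$$
By (6.2), it follows that $S^{1/p}|P_S|\to0$ in probability on $\{\Xi=0\}$. So the right side of (6.4) tends to $0$ in probability on this event, and $w^1_\infty\le w^2_\infty$ there.

**Step 5.** *The event $\{\Xi\ne0\}$.* On this event the quantities
$$SY_S,\qquad SD_S,\qquad\sqrt S\,|P_S-\Xi|,\qquad|X_S-SV|/\sqrt S$$
are bounded in probability. For the first three, use (6.1) and (6.2). For the last, (3.1) gives $|b_s-V|\le\rho'D_s^{1/2}$ with a finite random $\rho'$ independent of $s$, and $\mathbb E\int_0^SD_s^{1/2}ds\le C\sqrt S$.

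Put $f_i=u_i-\ell_\Xi$. Convexity in $(x,t)$ gives
$$f(Z_S)-f(Z_{4S})\le(P_S-\Xi)\cdot(X_S-X_{4S}+3SV)+3S\big(Y_S+\mathcal D(P_S,\Xi)\big).$$
The right side is also bounded in probability. Given $\varepsilon>0$, we can therefore choose $R\ge1$ with the following property. For every large $S$, outside a subset of $\{\Xi\neq0\}$ of probability at most $\varepsilon$,
$$R^{-1}\le|\Xi|\le R,\qquad|X^i_{kS}-kSV|\le R\sqrt S,\qquad f_i(Z^i_S)-f_i(Z^i_{4S})\le R\tag{6.6}$$
for $i=1,2$ and $k=1,2,4$.

Fix an outcome satisfying (6.6). For $s>s'$ and $v=(y-y')/(s-s')$, (4.2) reads
$$f_i(y,-s)\le f_i(y',-s')+(s-s')\big[L(v)-L(V)-\Xi\cdot(v-V)\big].$$
The bracket is at most $C_R|v-V|^2$ when $|v-V|\le|V|/2$. So for $S$ large, $2S\le s\le3S$ and $|y-sV|\le3R\sqrt S$,
$$f_i(Z^i_{4S})-C_R\le f_i(y,-s)\le f_i(Z^i_S)+C_R.$$
By (6.6), the oscillation of $f_i$ on this set is at most $C_R$. Convexity gives $|\nabla f_i|\le C_R/\sqrt S$ on the smaller set where $|y-sV|\le2R\sqrt S$. Consequently
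$$|\nabla H(\nabla u_i(y,-s))-V|\le C_R/\sqrt S\quad\text{for }2S\le s\le3S,\ |y-sV|\le2R\sqrt S.\tag{6.7}$$

Fix $\alpha>0$. For a point $z$ at time $-2S$, let $h_i(z)$ be the probability that the diffusion of $u_i$ started at $z$ satisfies $|w(Z_S)-w(z)|\ge\alpha$. This is a deterministic function of $z$.

Put $z_i=Z^i_{2S}$, and suppose that $|w(z_1)-w(z_2)|\ge2\alpha$. Then for at least one $i$, we have $|w(\cdot,-3S)-w(z_i)|\ge\alpha$ on at least half of the ball $B_{\sqrt S}(3SV)$.

Start a new diffusion of $u_i$ at $z_i$. View it in the frame moving with the fixed velocity $V$, with lengths divided by $\sqrt S$ and times by $S$. It starts in $\overline B_R$, and by (6.7) its drift is at most $C_R$ in $B_{2R}$. A Brownian motion with the same starting point stays in $B_{2R}$ up to time $1$ and ends in a prescribed half of $B_1$ with probability at least $c_R$. By (4.4), $h_i(z_i)\ge c_R'>0$.

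Markov's inequality and the Markov property now give
$$\begin{aligned}\mathbb P\big((6.6)\text{ holds and }|w(Z^1_{2S})-w(Z^2_{2S})|\ge2\alpha\big)&\le C_R\sum_i\mathbb E\,h_i(Z^i_{2S})\\&=C_R\sum_i\mathbb P\big(|w(Z^i_{3S})-w(Z^i_{2S})|\ge\alpha\big).\end{aligned}$$
By Step 3, this tends to $0$ as $S\to\infty$. Since $\alpha$ and $\varepsilon$ are arbitrary, $w^1_\infty=w^2_\infty$ on $\{\Xi\ne0\}$. When $p=2$, the conditions $|\Xi|\ge R^{-1}$ and $|v-V|\le|V|/2$ are not needed, so the argument also covers $\{\Xi=0\}$.

**Step 6.** *Conclusion.* By (6.5), $A^1_\infty=0$ almost surely. Since $X^1_s$ has full support, $\nabla w=0$ for $t<0$. Then $w_t=0$ as well, so $w=0$ for $t\le0$. Lemma 4.2(i) gives $u_1=u_2$. ∎

## 7. Proof of the half-space results (Theorem 4)

Here $1<p<2$, so $\beta>1$ and $q>2$.

**Step 1.** *Positivity.* On the cap $\Omega=\mathbb R^n_+\cap B_2(-e_n)$, put $d=4-|x+e_n|^2$ and $\Psi=d^{1-\beta}$. Since $2\le|\nabla d|\le4$,
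$$\Psi+|\Delta\Psi|\le Cd^{-q}\le C|\nabla\Psi|^p.$$
Let $a(t)=K(1+(t-t_1)^{-\beta})$. Then $a+|a'|\le CK^{1-p}a^p$, so $-a\Psi$ is a subsolution for $t>t_1$ if $K=K(n,p)$ is large. It is negative on the flat part of $\partial\Omega$. It tends to $-\infty$ on the spherical part and as $t\to t_1$. Hence $u\ge-a\Psi$.

Letting $t_1\to-\infty$, we get $u\ge-C$ for $|x|<1/2$. Applied to $u_R$, this gives $u\ge-CR^{1-\beta}$ for $|x|<R/2$. Letting $R\to\infty$ yields $u\ge0$.

**Step 2.** *A Harnack inequality.* Theorem 5 gives $u_t\ge\frac12|\nabla u|^p-Cx_n^{-q}$. Along any Lipschitz curve $\gamma$ in $\mathbb R^n_+$, we therefore have
$$\tfrac d{ds}u(\gamma(s),t'-s)\le C|\dot\gamma|^q+C\gamma_n^{-q}.$$
Let $S=t'-t>0$ and $h=\min(x_n,y_n)$, and take
$$\gamma(s)=y+\tfrac sS(x-y)+\Big(\sqrt{h^2+\min(s,S-s)}-h\Big)e_n.$$
Since $q>2$, integration gives
$$u(x,t)\le u(y,t')+C\frac{|x-y|^q}{(t'-t)^\beta}+C_0\min(x_n,y_n)^{1-\beta}.\tag{7.1}$$

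**Step 3.** *Removal of the singular term.* Write $x=(x',x_n)$. Suppose that $K\ge0$ and
$$u\le K+C_0x_n^{1-\beta}\quad\text{for }|x'-y'|<1,\ x_n<1,\ t_1-1<t\le t_1.$$
We claim that $u(y',x_n,t_1)\le K+C$ for $0<x_n<1$.

Let $\delta=\eta(1-|x'-y'|^2)(1+t-t_1)$, with $\eta\in(0,1)$. On the part of this cylinder where $0<x_n<\delta$, put
$$B=K+(C_0+1)\delta^{1-\beta}-\tfrac14x_n^2\delta^{-q}.$$
For $\eta=\eta(n,p)$ small,
$$B_t-\Delta B-|\nabla B|^p\ge\Big(\tfrac12-C\eta-\big(\tfrac12+C\eta\big)^p\Big)\delta^{-q}\ge0.$$
Also $B\ge u$ where $x_n=0$ or $x_n=\delta$, and $B\to\infty$ as $\delta\to0$. So $u\le B$. This proves the claim for $x_n<\eta$, and for $x_n\ge\eta$ it is immediate.

Combining the claim with (7.1) for $y=e_n$, we see that (4.3) holds in $\mathbb R^n_+$. Combining it with (7.1) for $y=x$, $t'=t_0$, and with (1.3), we get for every $\varepsilon>0$
$$0\le u(x,t)\le C_\varepsilon+\varepsilon|x|,\qquad t\le t_0.\tag{7.2}$$
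From here on, constants may depend on $u$.

**Step 4.** *Stationarity in the past.* Start the optimal diffusion at $(x,t)$ with $t\le t_0$. Let $\tau_k\uparrow\tau$ be its exit times from compact sets exhausting $\mathbb R^n_+$. By (7.2),
$$\mathbb E\int_0^{S\wedge\tau_k}L(b_s)\,ds\le\mathbb Eu(Z_{S\wedge\tau_k})\le C_\varepsilon+\varepsilon\Big(|x|+C\sqrt S+\mathbb E\int_0^{S\wedge\tau_k}|b_s|\,ds\Big).$$
By Young's inequality, $\mathbb E\int_0^{S\wedge\tau}|b_s|^qds$ is finite, and it is $o(S)$ as $S\to\infty$. In particular $\sup_{s<S\wedge\tau}|X_s|$ is integrable, and $\tau$ is the hitting time of the boundary.

Let $h\in\mathbb R^n$ with $h_n=0$. The processes $u(X_s+(1-s/S)h,t-s)$ and $u(Z_s)$ agree at time $S\wedge\tau$. As in Step 1 of Section 4.2,
$$u(x+h,t)-u(x,t)\ge-\frac{C|h|}S\,\mathbb E\int_0^{S\wedge\tau}\Big(|b_s|+\frac{|h|}S\Big)^{q-1}ds.$$
By Hölder's inequality, the right side tends to $0$ as $S\to\infty$. So $u$ is independent of $x'$ for $t\le t_0$.

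In view of (7.2), we may now apply [CS, Theorem 5], as stated in Section 1.2.3. It gives $u=U(x_n)$ for $t\le t_0$. Solving $-U''=|U'|^p$ shows that $U'=0$ or $U'=c(x_n+a)^{-\beta}$ with $a>0$. In particular, $U'$ is bounded.

**Step 5.** *Stationarity in the future.* Fix $t_1\in(t_0,T)$. On $[t_0,t_1]$, the function $w=u-U$ satisfies
$$|w|\le C_1\langle x\rangle^q,\qquad|w_t-\Delta w|\le C(|\nabla w|+|\nabla w|^p).$$
For $t_0\le t\le t_0+1/K$, put
$$\psi=2C_1e^{K(t-t_0)}\big[\log(1+e^{\langle x\rangle-R})\big]^q.$$
Then $|\Delta\psi|+|\nabla\psi|+|\nabla\psi|^p\le C\psi$, with $C$ independent of $K$ and $R$. Also $\psi>|w|$ for large $|x|$. For $K$ large, comparison gives $|w|\le\psi$. Letting $R\to\infty$, we get $w=0$ up to time $\min(t_0+1/K,t_1)$. Finitely many repetitions reach $t_1$, which was arbitrary. ∎
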